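\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\N}{\mathcal{N}}

\begin{document}

\title{Multiplicity corrections for conditional randomization tests that share a test statistic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Conditional randomization tests give a valid $p$-value for the importance of each covariate, whatever statistic is used. Correcting these $p$-values for multiplicity is difficult, because they are computed from the same data and their joint distribution is unknown. The available guarantees are those that hold under arbitrary dependence, although the Benjamini--Hochberg procedure is commonly used. This paper determines which corrections are valid when the covariates are independent and all tests use one statistic, as in the holdout randomization test. For every statistic, the null $p$-values satisfy a positive dependence inequality that contains \v{S}id\'ak's inequality. Hence the Holm--\v{S}id\'ak procedure is valid, and none of its critical values can be increased. In contrast, for every sample size, the Benjamini--Hochberg procedure at level $\alpha$ can have false discovery rate at least $1-\exp(-\alpha\sum_{k\le m}1/k)$, which tends to one with the number of tests $m$. We find the worst-case false discovery rate of every step-up procedure up to the difference between $\min(1,x)$ and $1-e^{-x}$. We also show that Benjamini--Hochberg is valid in the large-sample limit for a fixed predictor.
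\end{abstract}

\section{Introduction}\label{sec:intro}

Deciding which of many covariates affect a response is a basic task in statistics. When the distribution of the covariates is known, this can be done without a model for the response, using the conditional randomization test of \citet{candes2018}. Tests of this kind have been applied to genetic trio studies \citep{bates2020}, CRISPR screens \citep{barry2021} and conjoint experiments \citep{ham2024}. To test a covariate, one resamples it with the rest of the data held fixed, and compares the observed value of a statistic with its resampled values. Refitting a model for each resample is expensive, so faster versions have been developed. These include the distilled test of \citet{liu2022} and the holdout randomization test of \citet{tansey2022}. The holdout test fits one predictor and uses its error on held-out data as the statistic for every covariate.

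Each of the resulting $p$-values is valid on its own. Their joint behaviour is much less well understood. The procedure of \citet{holm1979} and the logarithmic correction of \citet{by2001} hold under any dependence. The less conservative corrections of \citet{sidak1967}, \citet{hochberg1988} and \citet{bh1995} need independence or some form of positive dependence. The Benjamini--Hochberg (BH) procedure is nevertheless often applied to conditional randomization $p$-values, and behaves well in simulations \citep{tansey2022,liu2022}. The lack of a guarantee led \citet{li2021} to design a sequential alternative.

Existing negative results do not decide the matter. \citet{hommel1983} and \citet{guo2008} show that the logarithmic correction is needed for some joint distributions of $p$-values, but they are free to choose that distribution. \citet{dobriban2026} shows that BH can fail for correlated two-sided Gaussian tests. With independent covariates and a single statistic, any dependence has to be created by the statistic itself, and it is not clear what dependence is possible. To our knowledge, none of the three less conservative corrections has been proved or disproved in this setting.

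In this paper we answer the question for all three. The setting is the most favourable one for conditional randomization, and it holds by design in experiments with independently randomized factors. Our results are as follows.
\begin{enumerate}
\item For every statistic, any sum of decreasing functions of the null $p$-values is no larger, in increasing concave order, than it would be for independent uniform variables (Theorem~\ref{thm:dependence}). In particular \v{S}id\'ak's inequality holds. This is true in finite samples and for any number of Monte Carlo resamples.
\item The procedures of Hochberg and of Benjamini and Hochberg are invalid at every level, for any $m\ge2$ tests. More generally, if the usual arbitrary-dependence bound on the false discovery rate of a step-up procedure is $D$, then its worst case in our setting lies between $1-e^{-D}$ and $D$ (Theorem~\ref{thm:fdr}). The lower bound is reached by the holdout test with squared error loss and independent Gaussian covariates, for every sample size.
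\item For a fixed predictor and a fixed number of covariates, BH is valid for the holdout test as the sample size grows, under a mild condition on the non-null covariates (Theorem~\ref{thm:limit}).
\end{enumerate}

The first result is obtained by conditioning on everything except which of the resampled values of each null covariate is the observed one. The $p$-values then become the ranks of a uniformly chosen point of a finite grid along the lines through it. We bound the joint distribution of these ranks by counting dimensions in spaces of polynomials. Arguments of this type are known from bootstrap percolation \citep{balogh2012,morrison2018,hambardzumyan2020}. The closest is the theorem of \citet{balister2018} on the smallest percolating sets in line percolation, which implies the case of our grid inequality that corresponds to \v{S}id\'ak's inequality with equal levels. The weak saturation bound of \citet{morrison2018} for stars in the hypercube is closely related to the case of a grid of side two.

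Section~\ref{sec:test} defines the tests and reduces the problem to a grid. Section~\ref{sec:results} gives the results for the familywise error rate and the false discovery rate. Section~\ref{sec:ext} treats large samples, dependent covariates and differing statistics. Section~\ref{sec:numbers} evaluates the bounds, and Section~\ref{sec:discussion} describes what remains open. The longer proofs are in the Supplementary Material.

\section{Testing for conditional independence}\label{sec:test}

We observe a response $Y$ and covariates $Z=(Z_1,\ldots,Z_m)$. Usually there are $n$ observations $(X_t,Y_t)$, with $X_t\in\R^m$, and then $Z_j=(X_{1j},\ldots,X_{nj})$ and $Y=(Y_1,\ldots,Y_n)$. Unless stated otherwise, we assume that $Z_1,\ldots,Z_m$ are independent with known distributions. Nothing is assumed about the distribution of $Y$ given $Z$. The null hypotheses are
\begin{equation*}
H_j:\ Z_j \text{ is independent of } Y \text{ given } Z_{-j},\qquad j=1,\ldots,m,
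\end{equation*}
where $Z_{-j}$ denotes the other covariates. Let $\N$ be the set of true null hypotheses, and let $m_0=|\N|$.

Let $T(Z,Y)$ be any real-valued statistic, with large values counting as evidence against the null. Write $Z^{(j)}$ for $Z$ with $Z_j$ replaced by an independent draw from its distribution. The conditional randomization $p$-value is
\begin{equation}\label{eq:p}
p_j=\Pr\left\{T(Z^{(j)},Y)\ge T(Z,Y)\mid Z,Y\right\}.
\end{equation}
In practice one makes $B$ draws for each $j$, all independent, giving $Z^{(j,1)},\ldots,Z^{(j,B)}$, and uses
\begin{equation}\label{eq:phat}
\hat p_j=\frac{1+\#\{b:T(Z^{(j,b)},Y)\ge T(Z,Y)\}}{B+1}.
\end{equation}
The same $T$ is used for every $j$. For the holdout randomization test with squared error loss,
\begin{equation}\label{eq:hrt}
T(Z,Y)=-\sum_{t=1}^n\{Y_t-\hat\mu(X_t)\}^2,
\end{equation}
where the predictor $\hat\mu$ comes from separate data and is treated as fixed. Other examples are a maximized likelihood, or the cross-validated fit of a model that is refitted to each resample.

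If a procedure makes $R$ rejections, of which $V$ are false, its familywise error rate (FWER) is $\Pr(V\ge1)$ and its false discovery rate (FDR) is $\E\{V/\max(R,1)\}$.

\subsection{Conditioning on the resampled values}\label{sec:grid}

Each $p$-value conditions on a different part of the data. To study them jointly we need one conditioning that serves for all of them.

Let $N=B+1$. For each $j\in\N$, put $Z_j$ and its $B$ resampled copies in a uniformly random order, $\xi_{j,1},\ldots,\xi_{j,N}$. Let $I_j$ be the position of the observed value, so that $Z_j=\xi_{j,I_j}$. Let $\mathcal F$ be the $\sigma$-field generated by the $\xi_{j,i}$, the non-null covariates and $Y$. Define the grid
\begin{equation*}
G=\{1,\ldots,N\}^{\N}.
\end{equation*}
The \emph{$j$-line} through $z\in G$ is the set of $N$ points that agree with $z$ outside coordinate $j$. For $z\in G$, let $\tau(z)$ be the value of $T$ when each null covariate $Z_j$ is set to $\xi_{j,z_j}$. The function $\tau$ is $\mathcal F$-measurable.

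\begin{lemma}\label{lem:grid}
The point $I=(I_j)_{j\in\N}$ is uniform on $G$ and independent of $\mathcal F$. For $j\in\N$, $N\hat p_j$ is the number of points $z$ on the $j$-line through $I$ with $\tau(z)\ge\tau(I)$.
\end{lemma}

We know nothing about $\tau$, so we need a result that holds for every ordering of the grid. Given a total order $\succ$ on $G$, let $r_j(z)$ be the number of points $z'\succeq z$ on the $j$-line through $z$. Thus the highest point of a line has rank one.

\begin{lemma}\label{lem:rank}
Let $\succ$ be any total order on $G$. For all non-increasing functions $g_j:\{1,\ldots,N\}\to[0,\infty)$ and all $\kappa>0$,
\begin{equation}\label{eq:rank}
\sum_{z\in G}\min\Big\{\kappa,\sum_{j\in\N}g_j(r_j(z))\Big\}
\le\sum_{z\in G}\min\Big\{\kappa,\sum_{j\in\N}g_j(z_j)\Big\}.
\end{equation}
\end{lemma}

Both lemmas are proved in the Supplementary Material.

\section{Results}\label{sec:results}

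Throughout, $U_1,\ldots,U_m$ are independent and uniform on $[0,1]$.

\subsection{Positive dependence and the familywise error rate}\label{sec:fwer}

\begin{theorem}\label{thm:dependence}
For every statistic $T$, all non-increasing functions $h_j:[0,1]\to[0,\infty)$ and all $\kappa>0$,
\begin{equation}\label{eq:main}
\E\min\Big\{\kappa,\sum_{j\in\N}h_j(p_j)\Big\}\le
\E\min\Big\{\kappa,\sum_{j\in\N}h_j(U_j)\Big\}.
\end{equation}
The same inequality holds with $\hat p_j$ in place of $p_j$, for every $B\ge1$.
\end{theorem}

\begin{proof}
Consider first $\hat p_j$. Order $G$ by the value of $\tau$, breaking ties lexicographically. This order is $\mathcal F$-measurable. By Lemma~\ref{lem:grid}, $r_j(I)\le N\hat p_j$, so $h_j(\hat p_j)\le h_j(r_j(I)/N)$. Condition on $\mathcal F$ and apply Lemma~\ref{lem:rank} with $g_j(a)=h_j(a/N)$. This gives
\begin{equation*}
\E\min\Big\{\kappa,\sum_{j\in\N}h_j(\hat p_j)\Big\}\le
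\E\min\Big\{\kappa,\sum_{j\in\N}h_j\big(\lceil NU_j\rceil/N\big)\Big\}.
\end{equation*}
Since $\lceil NU_j\rceil/N\ge U_j$, the result for $\hat p_j$ follows.

As $B\to\infty$, $\hat p_j\to p_j$ almost surely. So \eqref{eq:main} holds for continuous $h_j$, by bounded convergence. For general $h_j$, define
\begin{equation*}
h_j^\delta(u)=\frac1\delta\int_{u-\delta}^{u}h_j(\max(s,0))\,ds.
\end{equation*}
This function is continuous and non-increasing. It lies between $h_j(u)$ and $h_j(0)$, and it tends to $h_j(u)$ for almost every $u$ as $\delta\downarrow0$. Apply \eqref{eq:main} to the $h_j^\delta$, bound the left side below using $h_j^\delta\ge h_j$, and let $\delta\downarrow0$ on the right.
\end{proof}

If the null $p$-values are exactly uniform, the two sums in \eqref{eq:main} have the same mean. The theorem then says that $\sum_jh_j(p_j)$ dominates $\sum_jh_j(U_j)$ in convex order. For example, the number of null $p$-values below a fixed threshold is at least as variable as a binomial count.

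The Holm--\v{S}id\'ak procedure \citep{holm1979,holland1987} uses the levels $a_s=1-(1-\alpha)^{1/s}$. It goes through the ordered $p$-values $p_{(1)}\le\cdots\le p_{(m)}$, and rejects for as long as $p_{(i)}\le a_{m-i+1}$.

\begin{corollary}\label{cor:sidak}
For all $u_j\in[0,1]$,
\begin{equation}\label{eq:sidak}
\Pr(p_j>u_j\text{ for all }j\in\N)\ge\prod_{j\in\N}(1-u_j),
\end{equation}
and the Holm--\v{S}id\'ak procedure has FWER at most $\alpha$. Both statements also hold for the $\hat p_j$.
\end{corollary}

\begin{proof}
Take $\kappa=1$ and $h_j(u)=\I\{u\le u_j\}$ in \eqref{eq:main} to obtain \eqref{eq:sidak}. Suppose a true null is rejected, and let $i$ be the position of the first true null in the ordering. Then $i\le m-m_0+1$, so $\min_{j\in\N}p_j\le a_{m-i+1}\le a_{m_0}$. By \eqref{eq:sidak}, this has probability at most $\alpha$.
\end{proof}

None of these critical values can be increased. To see this, fix $m_0\ge1$, let the $Z_j$ be standard normal, let $Y=(Y_j)_{j>m_0}$ with $Y_j=Z_j$, and take
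\begin{equation*}
T=\sum_{j\le m_0}Z_j-\sum_{j>m_0}\I\{Z_j\ne Y_j\}.
\end{equation*}
The non-null $p$-values are zero, and the null ones are independent and uniform. A step-down procedure whose critical value at step $m-m_0+1$ is $a$ therefore has FWER $1-(1-a)^{m_0}$.

\subsection{The false discovery rate of step-up procedures}\label{sec:fdr}

A step-up procedure is specified by critical values $0=c_0\le c_1\le\cdots\le c_m<1$. It sets $R=\max\{k:p_{(k)}\le c_k\}$ and rejects the $R$ hypotheses with the smallest $p$-values. If there is no such $k$ it rejects nothing. BH has $c_k=\alpha k/m$, and Hochberg's procedure has $c_k=\alpha/(m-k+1)$. Under arbitrary dependence, the FDR is at most
\begin{equation*}
D(c)=m\sum_{k=1}^m\frac{c_k-c_{k-1}}{k};
\end{equation*}
see \citet{by2001} and \citet{guo2008}.

Let $W(c)$ be the supremum of the FDR when the procedure is applied to the $p$-values \eqref{eq:p}, over all statistics and all distributions with independent covariates. Define
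\begin{equation*}
h_c(u)=\begin{cases}1/\min\{k\ge1:u\le c_k\}, & u\le c_m,\\ 0,&u>c_m.\end{cases}
\end{equation*}

\begin{theorem}\label{thm:fdr}
For every step-up procedure,
\begin{equation}\label{eq:sandwich}
1-\prod_{k=1}^m\left(\frac{1-c_k}{1-c_{k-1}}\right)^{m/k}
\ \le\ W(c)\ \le\ \E\min\Big\{1,\sum_{j=1}^mh_c(U_j)\Big\}.
\end{equation}
In particular,
\begin{equation}\label{eq:simple}
1-e^{-D(c)}\le W(c)\le\min\{1,D(c)\}.
\end{equation}
Moreover, for every $n\ge1$ there is a predictor $\hat\mu:\R^m\to[0,1]$ for which the holdout statistic \eqref{eq:hrt} gives an FDR at least as large as the left side of \eqref{eq:sandwich}. In this example the $X_{tj}$ are independent standard normal variables and all the null hypotheses are true.
\end{theorem}

The upper bound follows from Theorem~\ref{thm:dependence}. For the lower bound we build a predictor that is zero except on a collection of rare sets, one for each subset of the covariates. The set for a subset $J$ depends only on the covariates in $J$, and resampling any one of them draws membership of the set afresh. The predictor is much larger on the sets for small subsets than on those for large ones. If $J$ is the subset responsible for the largest prediction, then all its $|J|$ covariates have $p$-values at most $c_{|J|}$, which forces a rejection. The allocation of probability among subset sizes follows the extremal distribution of \citet{hommel1983}. The details are in the Supplementary Material.

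\begin{corollary}\label{cor:bh}
Let $m\ge2$, $0<\alpha<1$ and $L_m=\sum_{k=1}^m1/k$.
\begin{enumerate}
\item[(i)] The worst-case FDR of BH is larger than $\alpha$, and lies between $1-e^{-\alpha L_m}$ and $\alpha L_m$.
\item[(ii)] The worst-case FWER of Hochberg's procedure is larger than $\alpha$.
\item[(iii)] Any step-up procedure with $W(c)\le\alpha$ has FDR at most $-\log(1-\alpha)$ under arbitrary dependence.
\end{enumerate}
\end{corollary}

\begin{proof}
For both procedures $c_1>0$ and $c_m=\alpha$. Every exponent $m/k$ in \eqref{eq:sandwich} is at least one, and the first is larger than one. So the product is less than the telescoping product $1-c_m$, and the lower bound exceeds $\alpha$. All nulls are true in the example, so there the FDR equals the FWER. The other claims follow from \eqref{eq:simple}, since $D(c)=\alpha L_m$ for BH.
\end{proof}

Thus the worst-case FDR of BH tends to one as $m\to\infty$, and is asymptotic to $\alpha L_m$ as $\alpha\to0$. At $\alpha=0.05$, part (iii) shows that the critical values of \citet{by2001} cannot be scaled up by more than $2.6\%$.

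The two sides of \eqref{eq:sandwich} agree in two cases. If $c_1=\cdots=c_m$, both equal $1-(1-c_1)^m$. If $m=2$, the upper bound is $1-(1-c_1)^2+(c_2-c_1)(1-c_1)$, which gives
\begin{equation}\label{eq:two}
W(c)=1-(1-c_1)(1-c_2).
\end{equation}

\section{Extensions}\label{sec:ext}

\subsection{A fixed predictor and a large sample}\label{sec:limit}

The predictor in Theorem~\ref{thm:fdr} depends on $n$, and is non-zero on only a few of the observations. The conclusion changes if the predictor is held fixed as $n$ grows.

Suppose that the $(X_t,Y_t)$ are independent and identically distributed, and that $T=\sum_{t=1}^nf(X_t,Y_t)$ for a fixed function $f$. Let $X_1^{(j)}$ be $X_1$ with its $j$th entry resampled, and let
\begin{equation*}
\theta_j=\E f(X_1,Y_1)-\E f(X_1^{(j)},Y_1).
\end{equation*}
For the holdout test, $\theta_j$ is the increase in prediction risk caused by resampling covariate $j$.

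\begin{theorem}\label{thm:limit}
Let $m$ be fixed, and let $f(X_1,Y_1)$ and each $f(X_1^{(j)},Y_1)$ have finite variance. Suppose that, for every $j\notin\N$, either $\theta_j\ne0$ or $f$ does not depend on covariate $j$. Then the FDR of BH at level $\alpha\in(0,1)$, applied to the $p$-values \eqref{eq:p}, converges as $n\to\infty$ to a limit that is at most $\alpha m_0/m$.
\end{theorem}

The reason is that the null $p$-values converge to one-sided Gaussian $p$-values whose correlations are all non-negative, whatever $f$ is. The proof is in the Supplementary Material. By Theorem~\ref{thm:fdr}, the convergence is not uniform over predictors, even bounded ones.

\subsection{Dependent covariates}\label{sec:dependent}

If the covariates are independent only given some observed variables, and are resampled given those variables, then Theorem~\ref{thm:dependence} applies conditionally. Each $Z_j$ may also be a group of dependent covariates that is tested as a unit.

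Independence cannot simply be dropped. Let $(Z_1,Z_2)$ be standard bivariate normal with correlation $\rho\in(0,1)$, independent of $Y$. Resample each covariate given the other, and take $T=Z_1+Z_2$. Then
\begin{equation*}
p_1=1-\Phi\left(\frac{Z_1-\rho Z_2}{\sqrt{1-\rho^2}}\right),\qquad
p_2=1-\Phi\left(\frac{Z_2-\rho Z_1}{\sqrt{1-\rho^2}}\right),
\end{equation*}
where $\Phi$ is the standard normal distribution function. The two arguments have correlation $-\rho$. Bivariate normal orthant probabilities increase strictly with the correlation, so \eqref{eq:sidak} fails for all $u_1,u_2\in(0,1)$.

The positive results do extend to dependent covariates if the copies are drawn differently. Multiple knockoffs \citep{gimenez2019} provide $B$ copies of each covariate, independent of $Y$ given $Z$. Their defining property is that the joint distribution is unchanged when, for any $j$, the covariate $Z_j$ is permuted with its copies. Suppose that $Y$ is independent of the null covariates jointly, given the non-null ones, and compute \eqref{eq:phat} using these copies. The proof of Lemma~\ref{lem:grid} uses only these properties. Hence Theorem~\ref{thm:dependence}, Corollary~\ref{cor:sidak} and the upper bound in \eqref{eq:sandwich} all hold for the resulting $\hat p_j$.

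\subsection{Different statistics for different covariates}\label{sec:different}

The use of a common statistic is also necessary. Let the $Z_j$ be independent and uniform on $[0,1]$, independent of $Y$, and let $S$ be the fractional part of $\sum_jZ_j$. Any distribution on $[0,1]^m$ with uniform margins is the distribution of $(q_1(S),\ldots,q_m(S))$ for some measurable functions $q_j$. Given $Z_{-j}$, the variable $S$ is uniform. So testing $H_j$ with the statistic $-q_j(S)$ gives $p_j=q_j(S)$. With separate statistics, therefore, every joint distribution of uniform $p$-values can occur.

\section{Numerical values}\label{sec:numbers}

Table~\ref{tab:bh} evaluates the bounds for BH at $\alpha=0.05$. With ten covariates, the worst-case FDR is already more than two and a half times the nominal level. With a thousand it is more than six times that level. The Holm--\v{S}id\'ak procedure has FWER at most $0.05$ in all of these cases.

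\begin{table}[ht]
\centering
\caption{Bounds on the worst-case FDR of BH at level $0.05$. The value for $m=2$ is exact, from \eqref{eq:two}. The others are from \eqref{eq:simple}, rounded outwards.}
\label{tab:bh}
\begin{tabular}{lccccc}
\hline
$m$ & 2 & 10 & 100 & 1000 & 10000\\
\hline
Lower bound & 0.07375 & 0.136 & 0.228 & 0.312 & 0.386\\
Upper bound & 0.07375 & 0.147 & 0.260 & 0.375 & 0.490\\
\hline
\end{tabular}
\end{table}

\section{Discussion}\label{sec:discussion}

We have shown that sharing a statistic forces conditional randomization $p$-values for independent covariates to be positively dependent. This dependence is enough for the \v{S}id\'ak correction. It is not enough for the procedures of Hochberg or of Benjamini and Hochberg, and a step-up procedure that is valid for every predictor needs almost the whole correction for arbitrary dependence.

Two questions remain. First, we have not found the exact value of $W(c)$ for general critical values when $m\ge3$. Our bounds differ by a factor of at most $e/(e-1)$, and their ratio tends to one as $D(c)\to0$. Second, the predictor in Theorem~\ref{thm:fdr} is artificial. It rules out a guarantee for arbitrary predictors, but says nothing about any particular learning algorithm. A finite-sample form of Theorem~\ref{thm:limit} that allows $m$ to grow would show when BH can be relied on in practice.

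\newpage
\begin{center}
\Large Supplementary Material
\end{center}
\appendix

\section{Proof of Lemma \ref{lem:grid}}

Let $j\in\N$. The distribution of $Z_j$ given $(Y,Z_{-j})$ equals its distribution given $Z_{-j}$, which is its marginal distribution. So $Z_j$ is independent of $(Y,Z_{-j})$. Applying this to each null covariate in turn shows that the null covariates are jointly independent of $Y$ and the non-null covariates.

Let $\mathcal A$ be the array of all covariates and all their copies. The distribution of $Y$ given $\mathcal A$ then depends only on the observed non-null covariates. Let $\pi=(\pi_j)_{j\in\N}$ be a fixed collection of permutations, where $\pi_j$ acts on $Z_j$ and its copies. Applying $\pi$ preserves the distribution of $\mathcal A$ and leaves the non-null covariates unchanged. Hence $(\pi\mathcal A,Y)$ has the same distribution as $(\mathcal A,Y)$.

Now let $\pi$ be uniformly random and independent of $(\mathcal A,Y)$. The conditional distribution of $(\pi\mathcal A,Y)$ given $\pi$ does not depend on $\pi$, so the two are independent. The $\sigma$-field $\mathcal F$ is generated by functions of $(\pi\mathcal A,Y)$. The point $I$ is a function of $\pi$, and is uniform on $G$. This proves the first claim.

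As $z$ runs along the $j$-line through $I$, $\tau(z)$ runs through $T(Z,Y)$ and $T(Z^{(j,b)},Y)$ for $b=1,\ldots,B$. The second claim is then the definition \eqref{eq:phat}. \qed

\section{Proof of Lemma \ref{lem:rank}}

We construct a linear map whose rank equals the right side of \eqref{eq:rank}, and show that its rank is at least the left side.

Both sides are continuous and positively homogeneous in $(\kappa,(g_j))$. By rational approximation and scaling, we may assume that $\kappa$ and all values of the $g_j$ are integers. Put $g_j(N+1)=0$. Form a finite set $\Lambda$ of labels that contains, for each $j\in\N$ and $a\in\{1,\ldots,N\}$, exactly $g_j(a)-g_j(a+1)$ labels $\ell$ with $j(\ell)=j$ and $a(\ell)=a$. For $e\in G$ let
\begin{equation*}
\Lambda(e)=\{\ell\in\Lambda:e_{j(\ell)}\le a(\ell)\},
\qquad\text{so that}\qquad|\Lambda(e)|=\sum_{j\in\N}g_j(e_j).
\end{equation*}
Writing $r(z)=(r_j(z))_{j\in\N}$, we must prove
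\begin{equation}\label{eq:goal}
\sum_{z\in G}\min\{\kappa,|\Lambda(r(z))|\}\le\sum_{e\in G}\min\{\kappa,|\Lambda(e)|\}.
\end{equation}

\paragraph{The linear map.}
Choose distinct real numbers $x_\ell$ and put $v_\ell=(1,x_\ell,\ldots,x_\ell^{\kappa-1})\in\R^\kappa$. By the Vandermonde determinant, any $s$ of these vectors span a space of dimension $\min(\kappa,s)$.

For $e\in G$, define the monomial $M_e(z)=\prod_jz_j^{e_j-1}$. By polynomial interpolation in each coordinate, these monomials form a basis of the real functions on $G$. Let $V_\ell$ be the span of those $M_e$ with $e_{j(\ell)}\le a(\ell)$. Then $\dim V_\ell=a(\ell)N^{m_0-1}$. On any $j(\ell)$-line, each function in $V_\ell$ is a polynomial in $z_{j(\ell)}$ of degree less than $a(\ell)$.

Let $V=\bigoplus_{\ell\in\Lambda}V_\ell$. Define a linear map $A$, from $V$ to the space of $\R^\kappa$-valued functions on $G$, by
\begin{equation*}
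A\big((f_\ell)_{\ell\in\Lambda}\big)(z)=\sum_{\ell\in\Lambda}f_\ell(z)v_\ell.
\end{equation*}
The image of $A$ is the direct sum, over $e\in G$, of the spaces $M_e\cdot\operatorname{span}\{v_\ell:\ell\in\Lambda(e)\}$. Therefore
\begin{equation}\label{eq:image}
\operatorname{rank}A=\sum_{e\in G}\min\{\kappa,|\Lambda(e)|\}.
\end{equation}
On each $j(\ell)$-line, exactly $a(\ell)$ points have rank at most $a(\ell)$. Hence
\begin{equation}\label{eq:domain}
\dim V=\sum_{\ell\in\Lambda}a(\ell)N^{m_0-1}=\sum_{z\in G}|\Lambda(r(z))|.
\end{equation}

\paragraph{The kernel.}
List the grid in decreasing order, $z^1\succ z^2\succ\cdots\succ z^{|G|}$. Let $K_s$ be the space of those $(f_\ell)\in\ker A$ for which every $f_\ell$ vanishes at $z^1,\ldots,z^{s-1}$. Thus $K_1=\ker A$ and $K_{|G|+1}=\{0\}$.

Take $(f_\ell)\in K_s$ and a label $\ell\notin\Lambda(r(z^s))$. Then $r_{j(\ell)}(z^s)>a(\ell)$, so the $j(\ell)$-line through $z^s$ contains at least $a(\ell)$ points that are higher than $z^s$. The function $f_\ell$ vanishes at these points and has degree less than $a(\ell)$ on the line. It therefore vanishes on the whole line, and in particular $f_\ell(z^s)=0$.

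So the vector $(f_\ell(z^s))_{\ell\in\Lambda}$ is supported on $\Lambda(r(z^s))$, and it satisfies $\sum_\ell f_\ell(z^s)v_\ell=0$. The space of all such vectors has dimension $|\Lambda(r(z^s))|-\min\{\kappa,|\Lambda(r(z^s))|\}$. Evaluation at $z^s$ maps $K_s$ linearly into this space, with kernel $K_{s+1}$. Summing the resulting bounds on $\dim K_s-\dim K_{s+1}$, and using \eqref{eq:domain}, gives
\begin{equation*}
\dim\ker A\le\dim V-\sum_{z\in G}\min\{\kappa,|\Lambda(r(z))|\}.
\end{equation*}
Since $\operatorname{rank}A=\dim V-\dim\ker A$, this and \eqref{eq:image} prove \eqref{eq:goal}. \qed

\section{Proof of Theorem \ref{thm:fdr}}

\subsection{Upper bound}

If $H_j$ is rejected then $p_j\le c_R$, so $h_c(p_j)\ge1/R$. The proportion of false rejections is therefore at most $\sum_{j\in\N}h_c(p_j)$. It is also at most one. The function $h_c$ is non-increasing, so Theorem~\ref{thm:dependence} gives
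\begin{equation*}
\mathrm{FDR}\le\E\min\Big\{1,\sum_{j\in\N}h_c(U_j)\Big\}\le\E\min\Big\{1,\sum_{j=1}^mh_c(U_j)\Big\}.
\end{equation*}
The last expression is at most $\min\{1,D(c)\}$, because $m\,\E h_c(U_1)=D(c)$. The same argument applies to the $\hat p_j$.

\subsection{Lower bound}

Fix $n\ge1$. Let the $X_{tj}$ be independent standard normal variables. Let the $Y_t$ be independent and uniform on $[1,2]$, independent of the covariates. All null hypotheses are true, so the FDR is the probability of at least one rejection.

\paragraph{The predictor.}
List the non-empty subsets of $\{1,\ldots,m\}$ as $J_1,\ldots,J_Q$, where $Q=2^m-1$, in order of non-decreasing size. Put
\begin{equation*}
\lambda_k=-\log(1-c_k),\qquad
\gamma_k=\frac{\lambda_k-\lambda_{k-1}}{\binom{m-1}{k-1}},\qquad
\epsilon_s=1-\exp(-\gamma_{|J_s|}/n).
\end{equation*}
Choose measurable functions $u_1,\ldots,u_Q:\R\to[0,1]$ such that $u_1(\zeta),\ldots,u_Q(\zeta)$ are independent and uniform when $\zeta$ is standard normal. For example, deal the binary digits of $\Phi(\zeta)$ into $Q$ subsequences. Define
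\begin{equation*}
E_s=\Big\{x\in\R^m:\text{the fractional part of }\sum_{j\in J_s}u_s(x_j)\text{ is less than }\epsilon_s\Big\}.
\end{equation*}
Adding a constant modulo one preserves the uniform distribution, so these sets have the following properties.
\begin{enumerate}
\item[(a)] Whether $x\in E_s$ does not depend on $x_j$ for $j\notin J_s$.
\item[(b)] If $x_{-j}$ is fixed and $x_j$ is standard normal, the events $\{x\in E_s\}$ with $j\in J_s$ are independent, with probabilities $\epsilon_s$.
\item[(c)] The events $\{X_t\in E_s\}$, for all $s$ and $t$, are independent, with probabilities $\epsilon_s$.
\end{enumerate}
Let $s(x)=\min\{s:x\in E_s\}$, with $s(x)=\infty$ if there is no such $s$, and set
\begin{equation*}
\hat\mu(x)=(5n)^{-s(x)}.
\end{equation*}

\paragraph{The $p$-values.}
Let $S=\min_ts(X_t)$, and let $S^{(j)}$ be the same quantity after covariate $j$ has been resampled. The statistic \eqref{eq:hrt} satisfies
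\begin{equation*}
T+\sum_{t=1}^nY_t^2=\sum_{t=1}^n\hat\mu(X_t)\{2Y_t-\hat\mu(X_t)\}.
\end{equation*}
Each factor in braces lies in $[1,4]$, so the right side lies between $(5n)^{-S}$ and $4n(5n)^{-S}$. If $S$ is finite and $S^{(j)}>S$, it follows that $T(Z^{(j)},Y)<T(Z,Y)$.

Suppose that $S=s<\infty$. Put $k=|J_s|$ and take $j\in J_s$. By the previous paragraph,
\begin{equation*}
p_j\le\Pr(S^{(j)}\le s\mid Z,Y).
\end{equation*}
If $s'\le s$ and $j\notin J_{s'}$, then $s'<s$, so no observed row lies in $E_{s'}$. By (a), no resampled row lies in $E_{s'}$ either. The remaining indices $s'\le s$ are covered by (b), and the rows are resampled independently. Therefore
\begin{equation*}
\Pr(S^{(j)}>s\mid Z,Y)=\prod_{s'\le s:\ j\in J_{s'}}(1-\epsilon_{s'})^n
\ge\exp\Big\{-\sum_{i=1}^k\binom{m-1}{i-1}\gamma_i\Big\}=e^{-\lambda_k}=1-c_k.
\end{equation*}
The inequality holds because each $J_{s'}$ in the product has size at most $k$, and $\binom{m-1}{i-1}$ subsets of size $i$ contain $j$. So $p_j\le c_k$ for all $k$ indices $j\in J_s$. Hence $p_{(k)}\le c_k$, and the procedure makes a rejection.

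\paragraph{The probability of a rejection.}
By (c), and since $\binom mk/\binom{m-1}{k-1}=m/k$,
\begin{equation*}
\mathrm{FDR}\ge\Pr(S<\infty)=1-\exp\Big\{-\sum_{k=1}^m\binom mk\gamma_k\Big\}
=1-\exp\Big\{-\sum_{k=1}^m\frac mk(\lambda_k-\lambda_{k-1})\Big\}.
\end{equation*}
This is the left side of \eqref{eq:sandwich}. It is at least $1-e^{-D(c)}$, because $\lambda_k-\lambda_{k-1}\ge c_k-c_{k-1}$. \qed

\medskip

The Monte Carlo $p$-values come arbitrarily close to the same lower bound. Build the predictor from the critical values $(1-\delta)c_k$. Almost surely on the event $S=s<\infty$, we have $c_{|J_s|}>0$ and $p_j<c_{|J_s|}$ for all $j\in J_s$. The same inequalities then hold for the $\hat p_j$ once $B$ is large. Now let $B\to\infty$, and then $\delta\downarrow0$.

\section{Proof of Theorem \ref{thm:limit}}

Let $P_j$ be the operator that averages a function of $(x,y)$ over $x_j$, using the distribution of $X_{1j}$. Put $d_j=f-P_jf$ and $\sigma_j^2=\E d_j(X_1^{(j)},Y_1)^2$. Since $P_jf$ does not depend on $x_j$, we have $p_j=\Pr(\tilde S_j\ge S_j\mid Z,Y)$, where
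\begin{equation*}
S_j=n^{-1/2}\sum_{t=1}^nd_j(X_t,Y_t),\qquad
\tilde S_j=n^{-1/2}\sum_{t=1}^nd_j(X_t^{(j)},Y_t).
\end{equation*}
Given the data, the terms of $\tilde S_j$ are independent and have mean zero. By the strong law of large numbers, the conditional variance of $\tilde S_j$ tends to $\sigma_j^2$ almost surely.

\paragraph{Degenerate limits.}
If $\theta_j\ne0$, then $n^{-1/2}S_j\to\theta_j$ almost surely, and Chebyshev's inequality shows that $p_j$ tends to $0$ or $1$ according to the sign of $\theta_j$. If $f$ does not depend on covariate $j$, then $p_j=1$. For $j\in\N$, the pairs $(X_1,Y_1)$ and $(X_1^{(j)},Y_1)$ have the same distribution. So $p_j=1$ almost surely when $j\in\N$ and $\sigma_j=0$.

\paragraph{Gaussian limits.}
Let $\N_+=\{j\in\N:\sigma_j>0\}$, and take $j\in\N_+$. For each integer $M$, apply the strong law to the conditional expectations of $d_j^2\,\I\{|d_j|>M\}$ at the resampled rows, and then let $M\to\infty$. This shows that $\tilde S_j$ satisfies Lindeberg's condition for almost every data sequence. The normal limit is continuous, so the conditional distribution functions converge uniformly. Thus
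\begin{equation*}
p_j-\{1-\Phi(S_j/\sigma_j)\}\to0\quad\text{almost surely.}
\end{equation*}
By the multivariate central limit theorem, $(S_j/\sigma_j)_{j\in\N_+}$ converges in distribution to a centred Gaussian vector $(\zeta_j)$ with unit variances.

For $j\in\N$, the variable $X_{1j}$ is independent of the rest of $(X_1,Y_1)$. So $P_j$ is a conditional expectation, and hence an orthogonal projection in $L^2$ of the distribution of $(X_1,Y_1)$. By Fubini's theorem these projections commute, as in the decomposition of \citet{efron1981}. The product $(1-P_i)(1-P_j)$ is therefore an orthogonal projection for $i,j\in\N$, and
\begin{equation*}
\E\{d_i(X_1,Y_1)d_j(X_1,Y_1)\}=\|(1-P_i)(1-P_j)f\|^2\ge0.
\end{equation*}
So all the correlations $\rho_{ij}$ of $(\zeta_j)$ are non-negative.

\paragraph{The limiting FDR.}
The vector of $p$-values converges in distribution to a vector $p^\infty$. Its entries are $1-\Phi(\zeta_j)$ for $j\in\N_+$, and are constants in $\{0,1\}$ otherwise. The false discovery proportion of BH is bounded, and is locally constant wherever no $p$-value equals one of the numbers $\alpha k/m$. Hence the FDR converges to the FDR for $p^\infty$.

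We bound this limit by the positive dependence argument of \citet{by2001}. Fix $j\in\N_+$, and condition on the residuals $\zeta_i-\rho_{ij}\zeta_j$, which are independent of $\zeta_j$. Then $u=p_j^\infty$ is uniform, and every other $p$-value is a non-decreasing function of $u$. So the number of rejections $R(u)$ is non-increasing.

The hypothesis $H_j$ is rejected on the set $C=\{u\in(0,1):u\le\alpha R(u)/m\}$. Suppose that $C$ is non-empty. Let $r\ge1$ be the smallest value of $R$ on $C$, attained at $u_0$, so that $u_0\le\alpha r/m$. Any $u\in C$ with $u>u_0$ has $R(u)=r$, and so also satisfies $u\le\alpha r/m$. Thus $C\subseteq(0,\alpha r/m]$, and
\begin{equation*}
\int_C\frac{du}{R(u)}\le\frac{\alpha r/m}{r}=\frac\alpha m.
\end{equation*}
True nulls outside $\N_+$ are never rejected. Summing over $j\in\N_+$ bounds the limiting FDR by $\alpha m_0/m$. \qed

\end{document}
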